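# Short proofs of the Su–Sun–Wang rigidity theorems for glued Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Su, Sun and Wang determined how a suspension, a cone or a join can be obtained by gluing two Alexandrov spaces along their boundaries. We give short, mutually independent proofs of their three main theorems at full strength. The proofs use concave functions on Euclidean cones. They need neither quasigeodesics nor induction through glued spaces of directions.

## 1. The theorems

Let $\mathcal A(k)$ be the class of complete finite-dimensional Alexandrov spaces of curvature $\ge k$. Members of $\mathcal A(1)$ have diameter at most $\pi$. The zero-dimensional ones are $S^0$, which has no boundary, and a point, which counts as having boundary. We write $C(X)$, $S(X)$ and $X*Y$ for the Euclidean cone, spherical suspension and join; $C(\emptyset)$ is a point. Geodesics are shortest paths of constant speed. A subset is *convex* if any two of its points are joined by some geodesic lying in it.

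Let $M_1,M_2\in\mathcal A(k)$ have the same dimension, metrics $|\cdot|_1,|\cdot|_2$, and nonempty boundaries. Identify the boundaries with one set $N$ by an isometry of their induced length metrics. The *gluing* $M_1\cup_NM_2$ has the metric
$$|xy|=\inf\sum_j|x_jx_{j+1}|_{i_j},$$
where the infimum is over finite chains from $x$ to $y$ with $x_j,x_{j+1}\in M_{i_j}$. Put $M_i^\circ=M_i\setminus N$. The pieces need not be convex in the gluing.

The following are Theorems A, B and C of [SSW].

**Theorem A.** *Let $M_i\in\mathcal A(1)$ and $p_i\in M_i$, and suppose that $|p_1x|_1+|p_2x|_2\ge\pi$ for all $x\in N$. Then one of the following holds.*

*(i) $p_1,p_2\in N$ and $M_i=\{p_1,p_2\}*X_i$, where $X_1,X_2\in\mathcal A(1)$ have isometric boundaries.*

*(ii) $p_i\in M_i^\circ$, $N$ is convex in $M_i$, and $M_i=\{q_i\}*N$ for some $q_i\in M_i^\circ$. Thus $M_1\cup_NM_2=S(N)$.*

In dimension one, convexity of $N$ means $N=S^0$, as in [SSW].

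**Theorem B.** *Let $M_i\in\mathcal A(0)$ and $M_1\cup_NM_2=C(X)$, where $X\in\mathcal A(1)$ has no boundary. Let $O$ be the vertex.*

*Suppose $O\notin N$, say $O\in M_1^\circ$. Then there are $\xi\in X$, $r>0$ and $X'\in\mathcal A(1)$ without boundary such that $M_2$ is isometric to*
$$C(X')\times[r,\infty)\ \subset\ C(X')\times[0,\infty)=C(\{\xi\}*X').$$
*In particular, $\partial M_2$ is parallel to the boundary of this cone. Moreover, one of the following holds.*

*(i) $X=S(X')/\mathbb Z_2$, where the generator exchanges the poles and acts on $X'$ by an isometric involution.*

*(ii) $X=X_1\cup_{X'}(\{\xi\}*X')$ for some $X_1\in\mathcal A(1)$ with boundary isometric to $X'$.*

*If instead $O\in N$, then:*

*(iii) $M_i=C(X_i)$, and $X$ is a gluing of $X_1,X_2\in\mathcal A(1)$.*

**Theorem C.** *Let $M_i\in\mathcal A(1)$ and $M_1\cup_NM_2=Y_1*Y_2$, where $Y_1,Y_2\in\mathcal A(1)$ have no boundary and $\operatorname{diam}Y_2<\pi$. Then there are $X_1,X_2\in\mathcal A(1)$ such that either $Y_1$ is a gluing of $X_1,X_2$ and $M_i=X_i*Y_2$, or $Y_2$ is a gluing of $X_1,X_2$ and $M_i=Y_1*X_i$.*

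### Previous work

The only proofs of these theorems that I know are those in [SSW].

- Theorem A is proved there by induction on dimension. The proof uses comparison for quasigeodesics and the isometries that the gluing induces on boundaries of spaces of directions.
- Theorem B uses Theorem A. Its proof studies in turn the intersections of $N$ with flat sectors, the noncompactness and convexity of $N$, and the radial projection of $N$ to $X$.
- Theorem C uses Theorem A, a second induction, a classification of local geodesics in joins, and a case analysis of how they meet $N$.

Some individual steps have counterparts elsewhere. Rigidity of the hemisphere $\{q\}*N$ follows from doubling, as noted in [SSW]. Grove and Petersen [GP, §2] prove it using concavity of the distance to the boundary. Li and Rong [LR, Theorem B] obtain quotients as in B(i) from a maximal volume hypothesis. We use no result of these three papers.

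### What is new

The statements are due to Su, Sun and Wang. The contribution here is the following shorter route to them.

- Theorem A follows from one midpoint comparison in each piece's double, together with the splitting theorem.
- In Theorem B, a single Busemann function identifies $M_2$ with a product half-space. This replaces §§2.1–2.5 of [SSW].
- In Theorem C, one length inequality replaces the classification of local geodesics. If both factors were cut, two supporting vectors would give antipodal points of $Y_2$.

We use some standard tools that [SSW] does not invoke. They are listed next, and none concerns a gluing of two different spaces.

## 2. Standard facts

Besides triangle comparison, first variation and nonbranching of geodesics [BBI, BGP], we use the following for $Z\in\mathcal A(0)$.

**(F1)** The boundary is closed and nowhere dense. Homeomorphisms between Alexandrov spaces preserve it. See [BGP, Pe1, Pe2], or the account in [DK].

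**(F2)** If $\partial Z\ne\emptyset$, the distance to $\partial Z$ is concave ([Pe1]; [Pt2, Theorem 3.3.1]).

**(F3)** The double of $Z$ belongs to $\mathcal A(0)$, and both halves embed isometrically in it [Pe1, Pt1].

**(F4)** If $Z$ contains a line, then $Z=H\times\mathbb R$ with $H\in\mathcal A(0)$, and the line is an $\mathbb R$-fibre (Milka; see [BBI, Theorem 10.5.1]).

**(F5)** If $f$ is Lipschitz and concave near $p\notin\partial Z$, there is a *supporting vector* $s\in T_pZ$ with $d_pf\le-\langle s,\cdot\rangle$ [Pt2, §1.3].

Consequently, *a concave Lipschitz function on $Z$ with a minimum at $p\notin\partial Z$ is constant*. Indeed, $0\le d_pf(s)\le-|s|^2$ gives $s=0$, so $p$ is also a maximum.

**(F6)** If $\partial Z=\emptyset$ and $g$ is concave and $1$-Lipschitz, its gradient flow consists of $1$-Lipschitz maps $G_t:Z\to Z$, $t\ge0$, satisfying
$$|G_t(x)\,q|^2\le|xq|^2+2t\,(g(x)-g(q))+t^2\qquad(x,q\in Z).$$
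See [Pt2, §2.1].

### Gluings

The pieces are closed subsets of the gluing and retain their topologies. This standard feature of the construction holds because the intrinsic and extrinsic metrics of a boundary are locally bi-Lipschitz equivalent [PP].

By the chain formula, $|xy|\le|xy|_i$ on $M_i$, and the two metrics agree locally on the open set $M_i^\circ$. The distance $\rho_i(x)$ from $x\in M_i$ to $N$ is the same in both metrics. If $M_i\in\mathcal A(0)$, then (F1) and (F2) give:

**(G)** An $M_i$-geodesic between points of $M_i^\circ$ stays in $M_i^\circ$, so it is a local geodesic of the gluing. The space $M_i$ is the completion of $M_i^\circ$ in the length metric induced by the gluing.

### Cones

We identify $X$ with the unit vectors of $C(X)$ and write
$$|x|=|Ox|,\qquad \langle x,y\rangle=\tfrac12\bigl(|x|^2+|y|^2-|xy|^2\bigr).$$
Recall that $C(X)\in\mathcal A(0)$ exactly when $X\in\mathcal A(1)$, and that $C(X*Y)=C(X)\times C(Y)$. The cone has boundary exactly when $X$ does, and then $\partial C(X)=C(\partial X)$. Also, $\partial(A\times B)=(\partial A\times B)\cup(A\times\partial B)$. If a cone is a metric product, its factors are cones and dilations act factorwise, since rays from the vertex project to rays or points.

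Unfold a chain in a cone into the plane. Among chains from radius $s$ to radius $t$ lying over a given chain of length $\theta$ in $X$, the infimum of lengths is
$$\bigl(s^2+t^2-2st\cos\min\{\theta,\pi\}\bigr)^{1/2}.$$
Moreover, the length of a curve is determined by its radius function and the arclength function of its projection. Taking infima over chains gives two familiar facts.

**(C1)** If $V\subset X$ is open and connected, the completion of $\{tv:t>0,\ v\in V\}$ in its length metric is a cone, with the same norm and dilations.

**(C2)** $X$ is a gluing of $X_1,X_2$ if and only if $C(X)$ is a gluing of $C(X_1),C(X_2)$.

## 3. Two lemmas

The first lemma is an Alexandrov analogue of Kasue's splitting theorem [Ka].

**Lemma 1.** *Let $Z\in\mathcal A(0)$, and let $\gamma:[0,\infty)\to Z$ be a unit-speed curve with $\operatorname{dist}(\gamma(t),\partial Z)=t$. Then $Z=H\times[0,\infty)$ with $H\in\mathcal A(0)$, $\partial Z=H\times\{0\}$ and $\gamma(t)=(h_0,t)$.*

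*Proof.* In the double, $\gamma$ and its mirror image $\bar\gamma$ form a line, since any path between them crosses $\partial Z$. So the double splits as $H\times\mathbb R$. The height of a point $x$ is $\frac14(|x\bar\gamma(1)|^2-|x\gamma(1)|^2)$, which vanishes on $\partial Z$. The connected set $H\times(0,\infty)$ therefore lies in $Z$, and $H\times(-\infty,0)$ lies in the mirror copy. Take closures. ∎

**Lemma 2.** *Let $A,B\in\mathcal A(0)$ be cones, regarded as the subsets $A\times\{0\}$ and $\{0\}\times B$ of $A\times B$. Suppose $A\times B$ is a gluing of $K_1,K_2\in\mathcal A(0)$. Put $A_i=A\cap K_i$ and $B_i=B\cap K_i$.*

*(a) If $a\in A_i$ and $b\in B_i$, then $t\mapsto((1-t)a,tb)$, $0\le t\le1$, is a geodesic of $K_i$.*

*(b) $A_i$ and $B_i$ are convex in $K_i$.*

*Proof.* Let $\alpha$ be a local geodesic in a cone, defined on $[0,1]$ and of length $L$. Locally, $|\alpha(t)|^2=|u+tv|^2$ for some $u,v\in\mathbb R^2$ with $|v|=L$. A function that is locally a polynomial is a polynomial, so one such formula holds on all of $[0,1]$. Hence $|\alpha|$ is convex and $L\le|\alpha(0)|+|\alpha(1)|$.

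By (G), this applies to both components of a $K_i$-geodesic between interior points. Thus
$$|(a,b)(a',b')|_i^2\le(|a|+|a'|)^2+(|b|+|b'|)^2\tag{1}$$
on $K_i^\circ$, and by continuity on $K_i$.

For the pair $(a,0),(0,b)$, the right side of (1) is their squared distance in $A\times B$. A $K_i$-geodesic between them is therefore a geodesic of $A\times B$. The only such geodesic is the one in (a).

For (b), approximate two points of $B_i$ by interior points and take a limit of the $K_i$-geodesics joining those. Along the limit, the norm of the $A$-component is convex and vanishes at both ends. So the limit lies in $B_i$. The same argument applies to $A_i$. ∎

## 4. Proof of Theorem A

Work in the cones $K_i=C(M_i)$, and let $\rho_i$ be the distance to their boundary $C(N)$. The hypothesis says that
$$\langle x,p_1\rangle_1+\langle x,p_2\rangle_2\le0\qquad(x\in C(N)).\tag{2}$$
Let $z_i\in C(N)$ be a nearest point to $p_i$, and put $c_i=|z_i|$. Minimizing along the ray through $z_i$ gives
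$$\langle z_i,p_i\rangle_i=c_i^2,\qquad \rho_i(p_i)^2=1-c_i^2.\tag{3}$$

In the double of $K_i$, the point $z_i$ is a midpoint of $p_i$ and its mirror image. Every $x\in C(N)$ is equidistant from these two points. Comparison gives $|xz_i|_i^2\ge|xp_i|_i^2-|p_iz_i|_i^2$, that is,
$$\langle x,z_i\rangle_i\le\langle x,p_i\rangle_i.$$
Together with (2) and (3), this yields
$$-c_1c_2\le\langle z_1,z_2\rangle_2\le\langle z_1,p_2\rangle_2\le-c_1^2,$$
$$-c_1c_2\le\langle z_2,z_1\rangle_1\le\langle z_2,p_1\rangle_1\le-c_2^2.$$
Adding gives $(c_1-c_2)^2\le0$. So $c_1=c_2=:c$, and $\langle z_1,z_2\rangle_i=-c^2$ for both $i$.

If $c>0$, the rays through $z_1$ and $z_2$ thus form a line in each $K_i$. By (F4) and (3),
$$K_i=\mathbb R\times C(X_i),\qquad z_i=(\pm c,0),\qquad p_i=(\pm c,e_i),\qquad |e_i|^2=1-c^2.$$

**Suppose $c=1$.** Then $p_i=z_i\in N$, $M_i=\{p_1,p_2\}*X_i$ and $N=\{p_1,p_2\}*\partial X_i$. For either $i$, the set $\partial X_i$ consists of the points at distance $\pi/2$ from $p_1$ in the length metric of $N$. So the gluing identifies $\partial X_1$ with $\partial X_2$, preserving lengths of curves. This is (i).

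**Suppose $c<1$.** Then $p_i\in M_i^\circ$ by (3). There is a unit vector $q_i$ with $\rho_i(q_i)=1$. If $c=0$, take $q_i=p_i$. Otherwise take $q_i=(0,e_i/|e_i|)$, using (3) and the fact that $\rho_i$ is homogeneous and independent of the $\mathbb R$-coordinate.

Lemma 1, applied to $t\mapsto tq_i$, gives $K_i=C(N)\times[0,\infty)$. Hence $N$ is convex and $M_i=\{q_i\}*N$. Both metrics on $N$ equal its length metric, so the gluing is $S(N)$. This is (ii). ∎

## 5. Proof of Theorem C

Put $A=C(Y_1)$, $B=C(Y_2)$ and $K_i=C(M_i)$. By (C2), $A\times B$ is a gluing of $K_1,K_2$ along $C(N)$. We use the notation of Lemma 2.

Each $K_i$ is invariant under dilations, and the distance $\rho_i$ to its boundary is concave and homogeneous. Apply Lemma 2(a) to $2a$ and $2b$, and take the midpoint. This gives
$$A_i\times B_i\subset K_i,\qquad \rho_i(a,b)\ge\rho_i(a,0)+\rho_i(0,b)\quad(a\in A_i,\ b\in B_i).\tag{4}$$

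**Step 1: one of $A,B$ lies in one of $K_1,K_2$.** Suppose not. Then each of $A,B$ meets both interiors.

Fix $i$ and choose $a\in A\cap K_i^\circ$. The function $b\mapsto\rho_i(a,b)$ is defined and concave near the vertex of $B$. Since $B$ has no boundary, (F5) gives a supporting vector $s_i\in B$ there. By (4), every $b\in B_i$ satisfies
$$0\le\rho_i(0,b)\le\lim_{t\downarrow0}\frac{\rho_i(a,tb)-\rho_i(a,0)}t\le-\langle s_i,b\rangle.$$
As $B$ meets $K_i^\circ$, we have $s_i\ne0$. Put $\xi_i=s_i/|s_i|\in Y_2$.

Since $B=B_1\cup B_2$, every point of $Y_2$ is at distance at least $\pi/2$ from $\xi_1$ or from $\xi_2$. But $|\xi_1\xi_2|\le\operatorname{diam}Y_2<\pi$, so this fails at a midpoint of $\xi_1$ and $\xi_2$.

**Step 2: the other factor is cut.** The diameter hypothesis is no longer needed, so by symmetry assume $B\subset K_1$.

By Lemma 2(b), $(B,|\cdot|_1)$ belongs to $\mathcal A(0)$. It is homeomorphic to $B$, so it has no boundary by (F1). The concave function $\rho_1$ attains its minimum $0$ at the vertex, and hence vanishes on $B$ by (F5). Thus $B_1=B_2=B$, and (4) gives $A_i\times B\subset K_i$ for both $i$.

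The two closed sets $A_i\times B$ cover $A\times B$. Since $K_1^\circ$ misses $K_2$, it lies in $A_1\times B$; likewise $K_2^\circ\subset A_2\times B$. Taking closures gives, as sets,
$$K_i=A_i\times B,\qquad K_i^\circ=(A\setminus A_{3-i})\times B.$$
The length metric of the latter set is a product metric. By (G), $K_i=A_i\times B$ is therefore a metric product, where $A_i$ carries $|\cdot|_i$. So $A_i=C(X_i)$ with $X_i\in\mathcal A(1)$, and $M_i=X_i*Y_2$.

Finally, $\partial K_i=\partial A_i\times B$ shows that $\partial A_1=A_1\cap A_2=\partial A_2$. Curves in this subset of $C(N)$ have the same length in both metrics. Projection to $A$ does not lengthen chains, so $A$ is the gluing of $A_1,A_2$. By (C2), $Y_1$ is the gluing of $X_1,X_2$. ∎

## 6. Proof of Theorem B

Write $K=C(X)$. Lemma 2(a), with one factor a point, shows that if $O\in M_i$, then the radial segment from $O$ to any $x\in M_i$ is a geodesic of $M_i$.

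Suppose first that $O\in N$, and let $x\in M_i^\circ$. For $0<t\le1$ we have $tx\in M_i^\circ$, by concavity of $\rho_i$. This also holds for $t>1$, since otherwise the other piece would contain $tx$ and hence $x$. By (G) and (C1), $M_i=C(X_i)$ with $X_i=X\cap M_i$. Now (C2) gives (iii).

From now on let $O\in M_1^\circ$. Choose a point $r\xi\in N$ nearest to $O$, where $\xi\in X$, and put
$$\ell(x)=\langle\xi,x\rangle=\lim_{R\to\infty}\bigl(R-|x\,(R\xi)|\bigr).$$
This function is homogeneous and $1$-Lipschitz. It is also convex: along a unit-speed geodesic, $|x|^2$ has second derivative $2$, while $|x\xi|^2$ has second derivative at most $2$.

### Step 1: $M_2$ is a half-space

For $x\in M_1$, concavity along the radial segment gives, as $t\downarrow0$,
$$(1-t)r\le\rho_1(tx)\le|(tx)(r\xi)|=r-t\ell(x)+o(t).$$
So $\ell\le r$ on $M_1$. It follows that the ray $\gamma(t)=(r+t)\xi$ lies in $M_2$ and satisfies $\rho_2(\gamma(t))=t$.

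By Lemma 1, $M_2=H\times[r,\infty)$, with last coordinate $r+\rho_2$. For $x\in M_2$,
$$\rho_2(x)=\lim_{t\to\infty}\bigl(t-|x\gamma(t)|_2\bigr)\le\lim_{t\to\infty}\bigl(t-|x\gamma(t)|\bigr)=\ell(x)-r\le\rho_2(x).$$
The last inequality holds because $\ell$ is $1$-Lipschitz and at most $r$ on $N$. Thus the last coordinate is $\ell$, and $M_2^\circ=\{\ell>r\}$.

By dilation, every set $\{\ell>\varepsilon\}$ with $\varepsilon>0$ is a product in its length metric, with last coordinate $\ell$. These product structures are compatible. Indeed, their *vertical* fibres are the unit-speed curves along which $\ell$ increases at unit rate. Hence, in its length metric,
$$U:=\{\ell>0\}=H\times(0,\infty).$$

By (C1), the completion $\widehat U=H\times[0,\infty)$ is a cone. Its vertex is the endpoint of the vertical ray through $\xi$. So $H=C(X')$ and $\widehat U=C(\{\xi\}*X')$. The space $X'$ has no boundary, because $U$ has none. This proves the assertion about $M_2$.

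The inclusion of $U$ extends to a $1$-Lipschitz map
$$\Phi:\widehat U\to K,\qquad \ell(\Phi(h,t))=t.$$
It commutes with dilations and preserves norms, so it is proper. Its image is the closure of $U$, which is $\{\ell\ge0\}$. It remains to see how $\widehat U$ is attached to the convex subcone $P=\{\ell\le0\}$.

### Step 2: if $\ell$ takes a negative value, (ii) holds

Choose $\eta\in X$ with $\ell(\eta)=-\delta<0$, and let $G_t$ be the gradient flow of $g=-\langle\eta,\cdot\rangle$. In (F6), put $q=R\xi$, divide by $2R$ and let $R\to\infty$. The result is
$$\ell(G_t(x))\ge\ell(x)+\delta t.$$
So for $t>0$, the map $F_t=G_t\circ\Phi$ takes values in $U$, which we regard as a subset of $\widehat U$. For every curve $c$ in $\widehat U$,
$$\operatorname{length}(F_t\circ c)\le\operatorname{length}(\Phi\circ c)\le\operatorname{length}(c).\tag{5}$$
Thus the maps $F_t:\widehat U\to\widehat U$ are $1$-Lipschitz. As $t\to0$ they converge pointwise to the identity on the dense set $U$, and hence everywhere. Since they factor through $\Phi$, the map $\Phi$ is injective. By (5) and lower semicontinuity of length, $\Phi$ is a length-preserving homeomorphism onto $\{\ell\ge0\}$.

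Next, $\partial P=\{\ell=0\}$. Points with $\ell<0$ are not boundary points, because $K$ has no boundary. Points with $\ell=0$ minimize the nonconstant concave function $-\ell$ on $P$, so they are boundary points by (F5). Hence $\Phi$ identifies $\partial\widehat U$ with $\partial P$, preserving lengths.

A geodesic of $K$ meets $P$ in an interval, possibly empty. It therefore consists of at most three arcs, each lying in $P$ or in $\Phi(\widehat U)$. So $K$ is the gluing of $P$ and $\widehat U$. By (C2), (ii) holds with $X_1=X\cap P$.

### Step 3: if $\ell\ge0$, (i) holds

Now $\Phi$ is onto, $P=\{\ell=0\}$, and $\Phi^{-1}(P)=H\times\{0\}$, which we identify with $H$. The first two observations below also occur in the proof of [SSW, Lemma 2.6], and the first occurs in [LR].

*Each $z\in P$ has at most two preimages.* Let $h\ne k$ be preimages. A path from $\Phi(h,t)$ to $\Phi(k,t)$ has length at least $|hk|$ if it stays in $U$, and at least $2t$ otherwise. For $2t\le|hk|$, the two vertical segments from $z$ therefore form a geodesic. A third preimage would make this geodesic branch.

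*A geodesic from a point of $U$ to $y\in P$ meets $P$ only at $y$.* Near $P$, the function $1-\ell$ is the distance to $\{\ell\ge1\}$, and the shortest paths to that set are the vertical segments. At $z\in P$ there is either one vertical direction $\nu$, or two opposite ones. By first variation, $d_z\ell$ is accordingly $\langle\nu,\cdot\rangle$ or $|\langle\nu,\cdot\rangle|$. In both cases, $|d_z\ell|$ takes equal values on opposite directions.

Suppose the geodesic first met $P$ at $z\ne y$. Before $z$, the function $\ell$ would be affine with nonzero slope, by the product structure. After $z$ it would vanish, by convexity. This is a contradiction.

Such geodesics therefore lift to $\widehat U$, and
$$|\Phi(u)\,y|=\operatorname{dist}\bigl(u,\Phi^{-1}(y)\bigr)\qquad(y\in P).\tag{6}$$
This holds for $u\in U$, and by continuity for all $u\in\widehat U$.

Let $\sigma$ be the involution of $H$ whose orbits are the fibres of $\Phi$. By (6), every row and column of
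$$\begin{pmatrix}|h\,k|&|h\,\sigma k|\\ |\sigma h\,k|&|\sigma h\,\sigma k|\end{pmatrix}$$
has the same minimum, namely $|\Phi(h)\Phi(k)|$. Fix $h$. If $\sigma h=h$, all four entries are equal. Otherwise $|hk|<|\sigma h\,k|$ for $k$ near $h$, and comparing the first column with the second row gives $|\sigma h\,\sigma k|=|hk|$.

So $\sigma$ has pointwise Lipschitz constant at most $1$ everywhere. As $H$ is geodesic, $\sigma$ is $1$-Lipschitz. Being an involution, it is an isometry. It preserves norms, so it comes from an isometric involution of $X'$.

Put
$$Q=(H\times\mathbb R)\big/\bigl((h,t)\sim(\sigma h,-t)\bigr)=C\bigl(S(X')/\mathbb Z_2\bigr).$$
Then $\Phi$ induces a $1$-Lipschitz bijection $Q\to K$. By (6), its inverse preserves distances to points of $P$. A geodesic of $K$ either passes through a point of $P$, or lies in $U$ and lifts with the same length. In both cases the inverse does not increase the distance between the endpoints. So $Q\to K$ is an isometry preserving vertices, and $X=S(X')/\mathbb Z_2$. ∎
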